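\documentclass[10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbb T}
\newcommand{\sH}{\mathsf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bz}{\mathbf z}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Kac}{K^{\mathrm{ac}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
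\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{Anticyclotomic Euler systems over arbitrary CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a CM extension, $\pi$ a Hilbert newform over $F$ with trivial character and without CM by $K$, and $\chi$ an anticyclotomic character of $K$. For every odd prime $p$ we construct a non-zero anticyclotomic Euler system for the $p$-adic representation attached to $(\pi,\chi)$. Nothing is assumed about $\pi$ or $K$ at $p$, the residual representation, or the class number. In the ordinary definite case we also construct Euler systems with an explicit reciprocity law, and we give applications to the Bloch--Kato conjecture for characters of any infinity type.
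\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$ and let $K/F$ be a CM quadratic extension. Let $\pi$ be the cuspidal representation of $\mathrm{PGL}_2(\mathbb A_F)$ generated by a Hilbert newform of even weights $k_\sigma\ge2$. Fix a prime $p$ and an isomorphism $\mathbf C\simeq\overline\Q_p$, and let $\cO$ be the ring of integers of a sufficiently large finite extension $E/\Q_p$. Write $V$ for the two-dimensional representation of $G_F$ over $E$ attached to $\pi$, with cyclotomic determinant, and let $T\subset V$ be any stable lattice. Let $\chi:G_K\to\cO^\times$ be a continuous character which is anticyclotomic, i.e.\ trivial on $\mathbb A_F^\times$. We call $\chi$ \emph{algebraic} if it is the avatar of a Hecke character. We study
\[
V_\chi=V\otimes\chi^{-1},\qquad T_\chi=T\otimes\chi^{-1}
\]
under two standing hypotheses:
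\begin{itemize}
\item $p$ is odd;
\item $\pi$ does not have CM by $K$.
\end{itemize}

Let $S$ be the set of primes of $F$ which divide $p$ or at which $\pi$, $\chi$ or $K$ ramifies. Let $\cN$ be the set of squarefree products of primes $\fl\notin S$ that split in $K$, and choose a factorisation $\fl=\lambda\bar\lambda$ for each such prime. For $\fm$ prime to $S$, let $K_\fm$ be the maximal pro-$p$ subextension of the ring class tower of conductor $\fm p^\infty$. An \emph{anticyclotomic Euler system} is a family $\bz_\fm\in\HIw(K_\fm,T_\chi)$, $\fm\in\cN$, such that
\begin{equation}\label{eq:norm}
\mathrm{Norm}^{K_{\fm\fl}}_{K_\fm}(\bz_{\fm\fl})=P_\lambda(\mathrm{Frob}_\lambda)\,\bz_\fm,\qquad
P_\lambda(X)=\det(1-X\,\mathrm{Frob}_\lambda\mid T_\chi^*(1)),
\end{equation}
whenever $\fm\fl\in\cN$. Here $\mathrm{Frob}_\lambda$ is the geometric Frobenius. These are the relations of Jetchev--Nekov\'a\v r--Skinner: only one Euler factor occurs, although both $\lambda$ and $\bar\lambda$ may ramify.

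Let $\Sigma$ be the set of non-split primes $w\nmid p$ of $F$ with $\mathrm{Hom}_{K_w^\times}(\pi_w,\chi_w)=0$. We call $(\pi,\chi)$ \emph{definite} if $\#\Sigma\equiv d\pmod 2$.

\begin{ithm}[Theorems \ref{thm:exist} and \ref{thm:bottom}]\label{A}
There is a non-zero anticyclotomic Euler system for $T_\chi$. If $(\pi,\chi)$ is definite, there is one whose bottom class is non-torsion over the anticyclotomic $\Z_p^d$-extension of $K$.
\end{ithm}

Do \cite[Thm.~A]{Do} constructs classes satisfying \eqref{eq:norm} when $K$ is biquadratic, $\pi$ comes from an elliptic newform $f$ that is ordinary and non-Eisenstein at $p$, the prime $p\nmid 6N_fh_K$ splits completely in $K$, and $\chi$ is a product of characters of the two imaginary quadratic subfields. His ideals $\fm$ have squarefree absolute norm. Theorem \ref{A} needs none of these conditions. In the applications of \cite{Do}, $N_f$ is prime to the conductors of $K$ and $\chi$, and such pairs are always definite: $\Sigma$ consists of the primes inert in $K/F$ that divide $N_f$ to an odd power, and these occur in $\Gal(F/\Q)$-conjugate pairs.

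In the ordinary definite case we can tie the classes to $L$-values. We define theta elements $\theta_\fm\in\cO[[\Gal(K_\fm/K)]]$ which interpolate toric periods of $\pi$, that is, square roots of central values of $L(\pi_K\otimes\chi\nu,s)$ up to the local factors in Waldspurger's formula \cite{Wal}. Write $\mathrm{loc}_p^-$ for localisation at $p$ followed by projection to the ordinary quotient $T_\chi^-$. Let $Y$ be the sum, over the primes above $p$, of the local anticyclotomic Iwasawa cohomology groups of $T_\chi$ (see \S\ref{ss:towers}).

\begin{ithm}[Theorem \ref{thm:ERL}]\label{B}
Suppose that $\pi$ is ordinary at $p$ and $(\pi,\chi)$ is definite. For each $y\in Y$ and each squarefree $\fm$ prime to $S$, there is a unique $\bz_\fm(y)\in\HIw(K_\fm,T_\chi)$ such that
\[
\mathrm{loc}_p^-\,\bz_\fm(y)=\theta_\fm\cdot y^-.
\]
These classes satisfy \eqref{eq:norm} at split primes, and $\mathrm{Norm}\,\bz_{\fm\fl}(y)=a_\fl(\pi)\bz_\fm(y)$ at inert primes.

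Suppose further that $F\ne\Q$, that $\fP\bar\fP$ is a split prime of $F$ of degree one above $p$, and that $y$ is supported at $\fP$. Then $\bz_\fm(y)$ is trivial at $\bar\fP$ and ordinary at the primes above $p$ other than $\fP,\bar\fP$. One can choose such a $y$ with $\bz_1(y)$ non-torsion.
\end{ithm}

The last local conditions are the relaxed--strict--ordinary conditions of \cite{Do}. Now let $\chi$ be algebraic, of infinity type $(-l_\sigma,l_\sigma)_\sigma$, and put $r(\chi)=\#\{\sigma:2|l_\sigma|\ge k_\sigma\}$. Let $\theta(\chi)\in\cO$ be the augmentation of $\theta_1$.

\begin{ithm}[Theorem \ref{thm:BK}]\label{C}
Suppose that $(\pi,\chi)$ is definite and that $\pi_v$ is an ordinary principal series for all $v\mid p$. Then $V_\chi$ has root number $(-1)^{r(\chi)}$, and:
\begin{enumerate}
\item $\dim_E H^1_f(K,V_\chi)\equiv r(\chi)\pmod 2$.
\item If $r(\chi)=1$ and $\theta(\chi)\neq0$, then $H^1_f(K,V_\chi)$ is a line, spanned by the norm to $K$ of some $\bz_1(y)$.
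\item If $p$ splits completely in $K$, then a non-zero anticyclotomic Euler system with the Greenberg local conditions that define $H^1_f(K,V_\chi)$ exists if and only if the root number is $-1$.
\end{enumerate}
\end{ithm}

Part (1) contains the lower bound of \cite[Thm.~C]{Do}, with no hypothesis on the Galois image. The inequality $\theta(\chi)\ne0$ holds outside a proper Zariski closed subset of the $p$-adic family of $\chi$.

\begin{rmk*}
The classes of Theorem \ref{A} are built from Selmer complexes, not from algebraic cycles, and by themselves they do not bound Selmer groups in terms of $L$-values. We prove a reciprocity law only in the setting of Theorem \ref{B}. We do not treat $p=2$, and we do not compute the ratio between our classes and the diagonal classes of \cite{Do}.
\end{rmk*}

\subsection{Relation to previous works}

The closest earlier work is \cite{Do}, which builds on the imaginary quadratic case of Castella--Do \cite{CD}. See \cite{Do2} for Hecke characters of biquadratic fields and \cite{ACR} for Asai representations. For indefinite ordinary pairs there is the Euler system of CM points \cite{How,Fou}. Lee \cite{Lee}, following Urban, obtains Euler systems for characters of general CM fields from congruences.

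That determinants of Galois cohomology produce Euler systems is due to Burns--Sano \cite{BS}. Over ring class fields this gives the Euler factors at both $\lambda$ and $\bar\lambda$. We obtain the required square root as a Pfaffian, presenting Nekov\'a\v r's Selmer complexes \cite{Nek06} by skew matrices in the manner of Mazur--Rubin \cite{MR1}. Non-vanishing comes from lowering a Selmer rank by twisting, as in \cite{MR2}. We do this with a tame height pairing (compare \cite[Ch.~11]{Nek06}) and a limiting argument modelled on \cite{TW}.

Theorem \ref{B} rests on the first reciprocity law of Bertolini--Darmon \cite{BD}, extended to totally real fields and higher weights in \cite{Lon,Nek12,CH,Wang}. We need a version whose error is independent of $\fm$ and which holds for every residual representation, so we prove one. The use of \cite{BLR} to bound the error follows \cite{Nek12}. Under conditions on the level, the theta elements are studied by Hung \cite{Hung}. Our proof that they are non-zero follows Cornut--Vatsal \cite{CV}.

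\section{Preliminaries}

\subsection{Galois representations associated to Hilbert newforms}

We write $\Fr_w$ for an arithmetic Frobenius, and we normalise class field theory so that it corresponds to a uniformiser $\varpi_w$. For $w\notin S$ its characteristic polynomial on $V$ is $X^2-a_wX+q_w$. Fix a perfect alternating pairing $\langle\ ,\ \rangle:T\times T\to\cO(1)$.

Local--global compatibility holds at every finite place \cite{Car,Tay,Ski}, and the $L$-factor of a unitary generic representation has no pole at the centre. Hence
\begin{equation}\label{eq:pure}
H^0(K_w,V_\chi)=H^2(K_w,V_\chi)=0
\end{equation}
for all $w$ if $\chi$ is algebraic. For any $\chi$ the same holds at non-split $w\nmid p$, where $\chi_w$ has finite order. If $w\nmid p$, then \eqref{eq:pure} implies $H^1(K_w,V_\chi)=0$.

For $v\mid p$ and $0\neq a\in\cO_{F_v}$, put $U_a=\sum_{b\bmod a}\mat ab01$ and $\kappa_v(a)=\prod_{\sigma:F_v\to\overline\Q_p}\sigma(a)^{k_\sigma/2-1}$. We say that $\pi$ is \emph{ordinary} at $p$ if each $\pi_v$, $v\mid p$, has a non-zero vector $f_v$ fixed by $\mat1{\cO_{F_v}}01$ with $U_af_v=\mu_v(a)f_v$, where $\delta_v=\mu_v\kappa_v$ is unit-valued. This includes the nearly ordinary case. There is then an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{F_v}$-modules in which $T^-$ is free of rank one with character $\delta_v$ \cite{Wil,Hid}.

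Let $\sH=\mathrm{Res}_{K/F}\mathbb G_m/\mathbb G_m$, let $\sH_v=K_v^\times/F_v^\times$, and let $\sH_v^0$ be its maximal compact subgroup. Write $\cG=\sH(F)\backslash\sH(\mathbb A_{F,f})=\Gal(\Kac/K)$. A complex conjugation $c\in G_F$ acts on $\cG$ by inversion.

\begin{lem}\label{lem:image}
The restriction of $V$ to $G_K$ is absolutely irreducible. Moreover:
\begin{enumerate}
\item Some $h_0\in G_{\Kac}$ acts on $V$ as an integer $m_0>1$.
\item Some $h\in G_{\Kac}$ fixes $K(\mu_{p^\infty},(K^\times)^{1/p^\infty})$ and has $\det(h-1\mid V)\ne0$.
\item If $N\subset G_K$ is generated by the products of two complex conjugations, then $N\cap G_{\Kac}$ fixes no non-zero vector of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Either $V$ is absolutely irreducible on every open subgroup, or it is induced from a character $\psi$ of a CM extension $K'\ne K$ with $\psi/\psi^c$ of infinite order. This gives the first assertion.

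In the first case the Lie algebra of the image is reductive, with centre $\Q_p$ and non-zero derived algebra. If $g\in G_K$ acts by a scalar, then $g\cdot cgc\in G_{\Kac}$ acts by its square. In the second case $g\cdot cgc$ acts by the scalar $\det g$ for all $g\in G_{KK'}$. So $G_{\Kac}$ realises an open subgroup of $\Z_p^\times$, and (1) follows.

In both cases some $g\in\overline{[G_K,G_K]}$ has eigenvalues which are not roots of unity. Conjugation by $h_0$ acts on the Kummer Galois group by $m_0^2$. Hence $h=g^{m_0^2}h_0g^{-1}h_0^{-1}$ satisfies (2).

The group $[N,G_K]\subset N\cap G_{\Kac}$ is normal in $G_F$. If it fixed a non-zero vector it would act trivially, so $N$ would act by scalars. Then $G_F$ would permute the two eigenlines of $c$, and $V$ would be induced from a quadratic extension with a real place. This is impossible.
\end{proof}

We put $\beta=m_0-1$.

\subsection{Ring class towers}\label{ss:towers}

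Let $\Gamma\simeq\Z_p^d$ be the Galois group of the anticyclotomic $\Z_p^d$-extension and let $\Lambda=\cO[[\Gamma]]$. The torsion-free quotient of $\prod_{v\mid p}\sH_v^0$ is open in $\Gamma$. The primes above $p$ and the split primes have infinite decomposition groups in $\Gamma$.

Put $R_\fm=\cO[[\Gal(K_\fm/K)]]$. It is the group ring of a finite $p$-group over a subring $\Lambda_0\simeq\Lambda$. A \emph{branch} of $R_\fm$ is its quotient by a minimal prime. Branches are regular local rings, and $\Lambda$ is one of them. Let $\bT_\fm=T_\chi\otimes R_\fm$, where $G_K$ acts on $R_\fm$ by the inverse of the tautological character. Then $\HIw(K_\fm,T_\chi)=H^1(G_{K,S\fm},\bT_\fm)$, and this group does not change if $S$ is enlarged. For $\fl\nmid\fm$ we write
\[
P_\lambda=P_\lambda(\mathrm{Frob}_\lambda)=1-a_\fl q_\fl^{-1}\sigma_\lambda^{-1}+q_\fl^{-1}\sigma_\lambda^{-2}\in R_\fm,\qquad\sigma_\lambda=\chi(\Fr_\lambda)[\Fr_\lambda].
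\]
Since $\Fr_\lambda$ has infinite order in $\Gamma$, this element becomes a unit after localisation at the height one prime of $\Lambda_0$ above $p$.

\begin{lem}\label{lem:refl}
Let $C$ be a complex of finite free $\Lambda_0$-modules in degrees $\ge0$ such that $\beta H^0(C\otimes M)=0$ for all finite $\Lambda_0$-modules $M$. Then multiplication by $\beta$ on $H^1(C)$ factors through a reflexive module, and hence extends to a map $H^1(C)^{**}\to H^1(C)$. The modules $\HIw(K_\fm,T_\chi)$, and their analogues over a branch, are torsion-free.
\end{lem}

\begin{proof}
By Pontryagin duality $\beta$ kills the cokernel of the transpose of $d^0$. So there is $\sigma:C^1\to C^0$ with $\sigma d^0=\beta$. The map $\beta-d^0\sigma$ sends $H^1(C)$ to the reflexive module $\ker d^1$ and lifts $\beta$.

Because of $h_0$, this applies to $\RG(G_{K,S\fm},\bT_\fm)$. So $\beta$ kills the torsion of its $H^1$. There is no $p$-torsion, since $H^0(K,\bT_\fm/p)=0$. The same proof works over a branch.
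\end{proof}

For $v\in S$ let $D_v$ be the pro-$p$ completion of $\sH_v$ if $v\mid p$, and of $\sH_v/\sH_v^0$ otherwise. The ring $A_v=\cO[[D_v]]$ maps to every $R_\fm$. Cohomology over $K_v=K\otimes F_v$ means the sum over the places above $v$. Put
\[
Y=\bigoplus_{v\mid p}H^1(K_v,T_\chi\otimes A_v),\qquad \mathcal H_v=H^1(K_v,T_\chi\otimes\Lambda)\otimes\Frac\Lambda.
\]
Over the fraction field of any branch, the local $H^0$ and $H^2$ vanish. So $\mathcal H_v$ has dimension $4[F_v:\Q_p]$ for $v\mid p$ and is zero otherwise. Top cohomology commutes with base change. Hence $Y$ spans $\bigoplus\mathcal H_v$, and by \eqref{eq:pure} it spans $\bigoplus_{v\mid p}H^1(K_v,V_\chi)$ if $\chi$ is algebraic.

\section{The construction}

\subsection{Self-dual Selmer complexes}

In this section a complex is a bounded complex of finite free modules over a ring $R$ in which $2$ is invertible. Our Galois cohomology complexes are of this kind up to quasi-isomorphism, and they commute with base change.

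An \emph{$n$-form} on $P$ is a chain map $\bigwedge^2P\to R[-n]$ from the graded exterior square. It is non-degenerate if $P\to P^*[-n]$ is a quasi-isomorphism. A map $f:U\to P$, together with a null-homotopy of the pulled-back form, is \emph{Lagrangian} if the resulting map $\mathrm{Cone}(f)\to U^*[-n]$ is a quasi-isomorphism. On the homotopy fibre product of two Lagrangians, the difference of the two null-homotopies is an $(n+1)$-form. It is non-degenerate by the five lemma (cf.\ \cite[Thm.~2.9]{PTVV}).

If $R$ is local and $P$ is minimal, a non-degenerate $n$-form identifies $P^{n-i}$ with $(P^i)^*$. For $n=2$ it is symmetric on $P^1$. For $n=3$ the differential $P^1\to P^2=(P^1)^*$ is alternating.

Conjugation by $c$ identifies $\bT_\fm^c$ with $\bT_\fm^*(1)$, linearly over $R_\fm$. The $G_F$-module $\mathrm{Ind}_K^F\bT_\fm$ is symplectic, being the tensor product of $T$ with an orthogonal representation. Local Tate duality says that $(s,s')\mapsto s\cup s'^c$ gives a non-degenerate $2$-form on $\RG(K_v,\bT_\fm)$. Poitou--Tate duality says that
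\begin{equation}\label{eq:PT}
\RG(G_{K,S\fm},\bT_\fm)\longrightarrow\bigoplus_{v\in S\text{ or }v\mid\fm}\RG(K_v,\bT_\fm)
\end{equation}
is Lagrangian \cite[\S\S5.2, 5.4]{Nek06}. Here we have replaced the cup product by its antisymmetrisation, to which it is functorially homotopic \cite[\S3.4.5]{Nek06}. For $v\in S$ the local form comes from $A_v$, up to a unit.

\begin{defn}\label{def:cond}
A \emph{self-dual condition} at $v\in S$ is a Lagrangian $U_v\to\RG(K_v,T_\chi\otimes A_v)$, with $U_v$ in degrees $0,1,2$, such that:
\begin{enumerate}
\item $U_v\otimes\Frac\Lambda$ has cohomology only in degree $1$;
\item if $v=w\bar w$ splits, then $U_v$ is the sum of a map $f:U_w\to\RG(K_w,T_\chi\otimes A_v)$ and of its orthogonal complement $\mathrm{Cone}(f)^*[-2]$ at $\bar w$.
\end{enumerate}
\end{defn}

Such a condition determines a Lagrangian subspace $\cF_v\subset\mathcal H_v$. We call two examples \emph{of Greenberg type}. If $v$ splits, the \emph{relaxed--strict} condition is the one with $f$ the identity. If $\pi$ is ordinary and $v\mid p$, the \emph{ordinary} condition is $\RG(K_v,T_\chi^+\otimes A_v)$.

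Let $\cF=(U_v)_{v\in S}$ be a family of self-dual conditions. We always take the relaxed--strict condition at split $v\nmid p$. Let $\rho(\cF)$ be the dimension of the space of classes in $H^1(G_{K,S},T_\chi\otimes\Lambda)\otimes\Frac\Lambda$ whose localisations lie in the $\cF_v$. Let $\rho_0$ be the dimension of the subspace of locally trivial classes.

\begin{lem}\label{lem:cond}
After enlarging $E$, there is a family $\cF$ with $\rho(\cF)=\rho_0$, and there is one with $\rho(\cF)=\rho_0+1$.
\end{lem}

\begin{proof}
Let $v$ be non-split, and represent the local complex by a minimal complex $P^0\to P^1\to P^2$ over $A_v$. The rank of $P^1$ is $2\operatorname{rank}P^0+\dim\mathcal H_v$, which is even. After an unramified quadratic extension of $E$, Hensel's lemma gives $P^1$ a hyperbolic basis.

For any Lagrangian summand $L\subset P^1$, the subcomplex $[L\to P^2]$ is Lagrangian. It satisfies (1) exactly when $L\cap dP^0=0$ over $\Frac\Lambda$. On this open set, $L\mapsto\cF_v$ is a surjective morphism onto the Lagrangian Grassmannian of $\mathcal H_v=(dP^0)^\perp/dP^0$. The $L$ that are defined over $\cO$ in our basis are Zariski dense. So self-dual conditions exist at $v$, and they realise a Zariski dense set of Lagrangians of $\mathcal H_v$.

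If $v=w\bar w$ divides $p$, choose classes $y_i\in H^1(K_w,T_\chi\otimes A_v)$ which give a basis of the $w$-part of $\mathcal H_v$. With the dual basis at $\bar w$ they form a hyperbolic basis. Every coordinate Lagrangian is realised, by taking $U_w=A_v^j[-1]$ and a subset of the $y_i$.

Choose hyperbolic bases of the remaining $\mathcal H_v$. The image of global cohomology in $\bigoplus\mathcal H_v$ is Lagrangian, so it is transverse to some coordinate Lagrangian. Exchanging one basis vector for its partner gives an intersection of dimension one. The dimension of the intersection is upper semicontinuous and has locally constant parity. So in both cases we can move the non-split components to realisable ones without changing that dimension.
\end{proof}

For $\fm\in\cN$, let $C_\fm$ be the homotopy fibre product of \eqref{eq:PT} with the following local conditions: $U_v\otimes R_\fm$ at $v\in S$, and for $\fl\mid\fm$ the relaxed condition at $\lambda$ and the strict condition at $\bar\lambda$. It lies in degrees $0,\dots,3$ and has a non-degenerate $3$-form. For finitely generated modules $M$ we have $H^0(C_\fm\otimes M)\subset H^0(K,\bT_\fm\otimes M)$, and $\beta$ kills this group.

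The \emph{rank} of a branch $\Lambda'$ is $\dim H^1(C_\fm\otimes\Frac\Lambda')$. The branch is \emph{good} if Definition \ref{def:cond}(1) holds for $\Lambda'$ in place of $\Lambda$; then this $H^1$ embeds in global cohomology. The branch $\Lambda$ is good, of rank $\rho(\cF)$. If the conditions above $p$ are of Greenberg type, all branches are good.

\subsection{Pfaffians and the norm relations}

\begin{thm}\label{thm:Pf}
Suppose that $\rho(\cF)$ is odd. There is an anticyclotomic Euler system with each $\bz_\fm$ in the image of $H^1(C_\fm)$, such that $\bz_\fm$ is non-zero on a good branch exactly when that branch has rank one.
\end{thm}

\begin{proof}
\emph{Step 1: Pfaffian classes.} Let $\fm\neq1$. The strict condition at a prime $\bar\lambda$ forces the residual $H^0$ of $C_\fm$ to vanish. So the minimal model is
\begin{equation}\label{eq:skew}
C_\fm=[P\xrightarrow{M}P^*]\quad\text{in degrees }1,2,\qquad M\text{ alternating}.
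\end{equation}
The rank of every branch is congruent to $\operatorname{rank}P$ modulo $2$. Hence $\operatorname{rank}P$ is odd. Choose a basis of $P$, and let $\xi_\fm\in P$ have as its $i$-th coordinate $(-1)^i$ times the Pfaffian of $M$ with the $i$-th row and column removed. Then $M\xi_\fm=0$, so $\xi_\fm\in H^1(C_\fm)$. It vanishes on the branches of rank greater than one.

Let $A$ be the localisation of a branch at a height one prime. Let $C$ be a complex over $A$ in degrees $0,\dots,3$, with a non-degenerate $3$-form, with $H^0=0$, and with $H^1$ of rank one. The form identifies $\det^{-1}C$ with a lattice in $(H^1\otimes\Frac A)^{\otimes2}$. Its valuation relative to $(H^1/\mathrm{tors})^{\otimes2}$ is
\[
\epsilon(C)=\len H^2_{\rm tors}-\len H^1_{\rm tors}-\len H^3 .
\]
The normal form of an alternating matrix over $A$ shows that, on a branch of rank one, $\xi_\fm\otimes\xi_\fm$ generates $\det^{-1}(C_\fm\otimes A)$.

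\emph{Step 2: change of level.} Let $\fn\mid\fm$ and $\Pi=\prod_{\fl\mid\fm/\fn}P_\lambda\in R_\fn$. We may compute $C_\fn$ using $G_{K,S\fm}$ and the unramified conditions at $\fm/\fn$, which are Lagrangian \cite[\S\S7.6, 7.8]{Nek06}. Let $D$ be the variant which is unramified at $\lambda$ and strict at $\bar\lambda$ for all $\fl\mid\fm/\fn$. There are exact triangles
\begin{equation}\label{eq:tri}
\begin{gathered}
D\to C_\fn\to\bigoplus_\fl\bigl[\bT_\fn\xrightarrow{\Fr_{\bar\lambda}-1}\bT_\fn\bigr],\\
D\to C_\fm\otimes R_\fn\to\bigoplus_\fl\bigl[\bT_\fn(-1)\xrightarrow{\Fr_\lambda-1}\bT_\fn(-1)\bigr][-1],
\end{gathered}
\end{equation}
where the brackets are in degrees $0,1$. Since $\bT_\fn^c=\bT_\fn^*(1)$, both endomorphisms have determinant $P_\lambda$ up to a unit.

Thus $C_\fn$ and $C_\fm\otimes R_\fn$ become isomorphic when $\Pi$ is inverted. The isomorphism respects the forms, which agree on $D$. For $A$ attached to a branch of $R_\fn$ of rank one, we get $\det^{-1}(C_\fm\otimes A)=\Pi^2\det^{-1}(C_\fn\otimes A)$. Hence
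\begin{equation}\label{eq:val}
\Pi^{-1}\xi_\fm\text{ has valuation }\tfrac12\epsilon(C_\fn\otimes A)\text{ relative to }H^1(C_\fn\otimes A)/\mathrm{tors}.
\end{equation}
If $p$ is invertible in $A$, then $C_\fn\otimes A$ has a model in degrees $1,2$, so this valuation is non-negative.

It follows that $\Pi^{-1}\xi_\fm\in H^1(C_\fn)\otimes\Frac\Lambda_0$ is integral at every height one prime of $\Lambda_0$ not above $p$, since $R_\fn[1/p]$ is the product of the rings $\Lambda'[1/p]$ over its branches. It is also integral at the prime above $p$, where $\Pi$ is a unit. So it lies in $H^1(C_\fn)^{**}$. By Lemma \ref{lem:refl}, $\beta\Pi^{-1}\xi_\fm$ defines a class
\[
\bz_\fn^{(\fm)}\in\HIw(K_\fn,T_\chi)
\]
in the image of $H^1(C_\fn)$. For fixed $\fm$ these classes satisfy \eqref{eq:norm} among the divisors of $\fm$, because the groups are torsion-free.

\emph{Step 3: passage to the limit.} Let $\fm$ run through a sequence that is cofinal for divisibility. The groups are compact and $\cN$ is countable. So along a subsequence $\bz_\fn^{(\fm)}$ converges for every $\fn$, and the limits form an Euler system.

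Let $\Lambda'$ be a good branch of $R_\fn$ of rank one. The valuations in \eqref{eq:val} do not depend on $\fm$, at any height one prime of $\Lambda'$. So the images of the $\bz_\fn^{(\fm)}$ on $\Lambda'$ are non-zero and lie in one orbit of the compact group $\Lambda'^\times$. Their limit is therefore non-zero. On a branch of larger rank they all vanish.
\end{proof}

For any $\cF$, \eqref{eq:skew} and \eqref{eq:tri} show that the ranks of all branches are congruent to $\rho(\cF)$ modulo $2$.

\subsection{Non-vanishing}

We say that an Euler system \emph{satisfies $\cF$} if the localisation of each $\bz_\fm$ at each $v\mid p$ comes from $H^1(U_v\otimes R_\fm)$.

\begin{prop}\label{prop:lower}
Let $\Lambda'$ be a good branch of $R_\fm$ of rank $m\ge2$. Then some $R_{\fm\fl}$, with $\fm\fl\in\cN$, has a good branch of rank less than $m$. If an Euler system satisfies $\cF$ and is non-zero on $\Lambda'$, the new branch can be chosen so that the system is non-zero on it.
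\end{prop}

\begin{proof}
Enlarging $E$, choose a point $x:\Lambda'\to\cO$. Let $\mathcal T\subset W=V\otimes\chi_x^{-1}$ be the specialisation at $x$, and put $W'=V\otimes\chi_x=W^c=W^*(1)$. For $x$ outside a proper closed subset, the following hold:
\begin{itemize}
\item $H^1(C_\fm\otimes_xE)$ has dimension $m$;
\item the cones of the local conditions, tensored with $E$, have cohomology only in degree one, and none at all for $v\nmid p$;
\item $\chi_x^4\neq1$, so that $W\not\simeq W'$;
\item the given Euler system, if any, specialises to a non-zero element of $H^1(K,W)$.
\end{itemize}
In particular $H^1(C_\fm\otimes_xE)$ embeds in $H^1(K,W)$. Choose cocycles $s_1,s_2$ on $G_{K,S\fm}$ which represent independent classes in it. Put $t_i(g)=c\,s_i(cgc)\in W'$.

\emph{Step 1: a Galois element.} The class $s_1\cup t_2\in H^2(G_{K,S\fm},E(1))$ is trivial at each place of $K$, by isotropy and Definition \ref{def:cond}(2). So $s_1\cup t_2=db$ for a continuous cochain $b$. When $\gamma-1$ and $c\gamma c-1$ are invertible on $W$, put
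\[
u(\gamma)=b(\gamma)-\langle(\gamma-1)^{-1}s_1(\gamma),t_2(\gamma)\rangle,\qquad\mathbf h(\gamma)=u(\gamma)+u(c\gamma c).
\]
Let $G_1\subset G_K$ be the kernel of $V\oplus\chi_x$. For $g_1,g_2\in G_1$, the cocycles $s_i,t_i$ vanish on $z=[g_1,g_2]$ and on $czc$. Let $h$ be as in Lemma \ref{lem:image}. The identity $db=s_1\cup t_2$ gives
\begin{align*}
\mathbf h(hz)-\mathbf h(h)&=b(z)+b(czc)\\
&=\langle s_1(g_2),t_2(g_1)\rangle-\langle s_1(g_1),t_2(g_2)\rangle+\langle t_1(g_1),s_2(g_2)\rangle-\langle t_1(g_2),s_2(g_1)\rangle.
\end{align*}
The element $h_0$ is central in $G_K/G_1$, so restriction to $G_1$ is injective on $H^1(K,W)$ and on $H^1(K,W')$. The representations $W,W'$ are absolutely irreducible and distinct. Hence the values of $(s_1,s_2,t_1,t_2)$ on $G_1$ span $W^2\oplus W'^2$, and the last expression is non-zero for some $g_1,g_2$. So one of $\gamma=h$ and $\gamma=hz$ has $\mathbf h(\gamma)\ne0$. This $\gamma$ still has the properties in Lemma \ref{lem:image}(2).

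\emph{Step 2: tame characters.} Choose a finite set $S'$ containing $S$ and the divisors of $\fm$, such that $\cO_{K,S'}$ is principal. By Chebotarev's theorem there are split primes $\fl_n=\fq_n\bar\fq_n$ outside $S'$ such that $\fq_n$ splits completely in $K(\mu_{p^n},(\cO_{K,S'}^\times)^{1/p^n})$, and such that $\gamma_n=\Fr_{\fq_n}$ tends to $\gamma$ in $G_{K,S\fm}$.

Class field theory gives a character $G_K\to\Z/p^n$ which is totally ramified at $\fq_n$, unramified elsewhere, and trivial on the decomposition groups above $S'$. Subtract its conjugate to obtain an anticyclotomic character $\psi_n$. Fix a basis of $\Z_p(1)$. Then $\psi_n$ takes the same value on the corresponding generators of tame inertia at $\fq_n$ and $\bar\fq_n$, and we scale this value to be $1$.

Specialise $C_{\fm\fl_n}$ along $g\mapsto x(g)(1+t)^{\psi_n(g)}$. By \eqref{eq:skew} we obtain an alternating matrix $M_n(t)$ over $\cO[[t]]/((1+t)^{p^n}-1)$. Its size is bounded, by \eqref{eq:tri}. Lift these matrices to $\cO[[t]]$ and pass to a subsequence converging to a matrix $M(t)$.

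Let $D_n$ be the variant which is strict at both $\fq_n$ and $\bar\fq_n$. At these two primes, $\det(\Fr-1\mid\mathcal T)$ and $\det(\Fr-1\mid\mathcal T(-1))$ tend to $\det(h-1\mid V)\neq0$. So at $t=0$, the maps from $D_n$ to $C_\fm\otimes_x\cO$ and to $C_{\fm\fl_n}\otimes_x\cO$ have cones whose cohomology is killed by a fixed power of $p$. This has two consequences.

First, the cokernel of $M_n(0)$ has rank $m$ and torsion of bounded exponent. So $M(0)$ has corank $m$. Second, after scaling $s_1,s_2$ by a fixed power of $p$, all our cochains are integral and the $s_i$ lift to $H^1(D_n|_{t=0})$. They give vectors $k_{i,n}\in\ker M_n(0)$, which we may assume converge to $k_i\in\ker M(0)$.

\emph{Step 3: the derivative.} The derivative $M_n'(0)$ is defined modulo $p^n$, and it induces the Bockstein map of the deformation over $(\cO/p^n)[t]/t^2$. This deformation and its local conditions are constant at $S$ and at $\fm$. At $w=\fq_n,\bar\fq_n$ we have $s_1=d\alpha_w$, where $\alpha_w=(\Fr_w-1)^{-1}s_1(\Fr_w)$.

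Up to sign, the Bockstein of $s_1$ is therefore the image of the compactly supported class $\psi_n\cup s_1$, trivialised by $-\psi_n\cup\alpha_w$ at these two places and by zero elsewhere. Pair it with $t_2$ and subtract the coboundary of $-\psi_n\cup b$. This gives
\[
\langle M_n'(0)k_{1,n},k_{2,n}\rangle\equiv\pm\sum_{w=\fq_n,\bar\fq_n}\mathrm{inv}_w\bigl(\psi_n\cup(b-\alpha_w\cup t_2)\bigr)\equiv\pm\mathbf h(\gamma_n)\pmod{p^n},
\]
because $b-\alpha_w\cup t_2$ is an unramified cocycle with value $u(\Fr_w)$ at $\Fr_w$. In the limit $\langle M'(0)k_1,k_2\rangle\ne0$. So $k_1$ does not lift to the kernel of $M(t)$ over $E[[t]]$, and the generic corank of $M(t)$ is less than $m$.

A non-zero element of $\cO[[t]]$ has finitely many zeros. So $M(\zeta-1)$ has corank less than $m$ for almost all $\zeta\in\mu_{p^\infty}$. Fix such a $\zeta\ne1$. Then $M_n(\zeta-1)$ has corank less than $m$ for large $n$. The twist of $\Lambda'$ by $\zeta^{\psi_n}$ gives a branch of $R_{\fm\fl_n}$ of rank less than $m$. It is good because $\psi_n$ is trivial above $S$.

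\emph{Step 4: the given Euler system.} Consider the specialisation of $\bz_{\fm\fl_n}$ over $\cO[[t]]/((1+t)^{p^n}-1)$. The obstruction to lifting it to $\ker M_n(t)$ vanishes above $p$. At the other primes of $S$ and $\fm$ it is killed by a fixed power of $p$, by the choice of $x$. The same holds above $\fl_n$: by Shapiro's lemma the local group there is $H^1$ of $\mathcal T$ over a totally ramified extension.

So a fixed multiple lifts to $k_n(t)\in\ker M_n(t)$, and we may assume that $k_n(t)\to k(t)$. By \eqref{eq:norm}, the class of $k_n(0)$ is $\bz_\fm(x)$ times a scalar of bounded valuation. By the comparison in Step 2, its divisibility by $p$ is bounded. Hence $k(0)\neq0$. Choose $\zeta$ so that also $k(\zeta-1)\ne0$. Then $k_n(\zeta-1)\neq0$ for large $n$. Its image in global cohomology is non-zero, since the local cones have no $H^0$ at this point.
\end{proof}

\begin{thm}\label{thm:exist}
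If $\rho(\cF)$ is odd, there is a non-zero anticyclotomic Euler system satisfying $\cF$. If $\cF$ is of Greenberg type above $p$ and $\rho(\cF)$ is even, there is none. In particular, $T_\chi$ always has a non-zero anticyclotomic Euler system.
\end{thm}

\begin{proof}
If $\rho(\cF)$ is odd, apply Proposition \ref{prop:lower} repeatedly, starting from $\Lambda$, until a good branch of rank one is reached. The system of Theorem \ref{thm:Pf} is non-zero there.

In the second case all branches are good and have even rank. A branch on which the system is non-zero then has rank at least two, and Proposition \ref{prop:lower} gives an infinite descent.

Finally, one of the two families in Lemma \ref{lem:cond} has odd $\rho(\cF)$.
\end{proof}

\section{Toric periods and Selmer groups}

From now on $(\pi,\chi)$ is definite. This property is unchanged when $\chi$ is twisted by a character of some $\Gal(K_\fm/K)$.

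\subsection{Non-vanishing of toric periods}\label{ss:periods}

Let $B\supset K$ be the totally definite quaternion algebra over $F$ whose finite ramification set is $\Sigma$. Let $\pi^B$ be the finite part of the Jacquet--Langlands transfer of $\pi$. Put $\mathcal W=\bigotimes_\sigma\mathrm{Sym}^{k_\sigma-2}\otimes\det^{1-k_\sigma/2}$, a representation of $B_p^\times/F_p^\times$. View $f\in\pi^B$ as a $B^\times$-equivariant function $\widehat B^\times\to\mathcal W^*$. Then $f\otimes e\mapsto(g\mapsto\langle f(g),g_pe\rangle)$ embeds
\[
\cV=\pi^B\otimes\mathcal W
\]
equivariantly in the continuous $\overline\Q_p$-valued functions on the compact space $B^\times\backslash\widehat B^\times/\widehat F^\times$.

For $v\mid p$ or $v\notin S$, write $\cO_{K_v}=\cO_{F_v}[\omega]$, and identify $B_v$ with $M_2(F_v)$ so that $\omega=\mat01{-\mathrm N\omega}{\tr\omega}$. Put $x_{v,r}=\mat{\varpi_v^r}001$, and let $\sH_{v,r}\subset\sH_v$ be the image of $1+\varpi_v^r\cO_{F_v}\omega$. Let $U_1(\varpi_v^r)$ be the group of integral matrices that are upper unipotent modulo $\varpi_v^r$. For $r\ge1$ and $b\in\cO_{F_v}$, matrix multiplication gives
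\begin{equation}\label{eq:matrix}
(1+\varpi_v^rb\omega)x_{v,r}\in x_{v,r}U_1(\varpi_v^r),\qquad(1+\varpi_v^rb\omega)x_{v,r+1}\in x_{v,r}\mat{\varpi_v}b01U_1(\varpi_v^r).
\end{equation}
For $r=(r_v)_{v\mid p}$ we write $x_r$, $\sH_r$, $\mu(\varpi^r)$ and $\delta(\varpi^r)$ for the products over $v\mid p$.

Let $e_0=\bigotimes e_{0,v}$ span the line in $\mathcal W$ fixed by $K_p^\times$. It is a product of powers of the elements $\omega-\bar\omega\in\mathfrak{sl}_2$, so its highest weight component $e_+=\bigotimes e_{+,v}$ is non-zero. We have
\begin{equation}\label{eq:limit}
\kappa_v(\varpi_v^r)\,x_{v,r}^{-1}e_{0,v}\longrightarrow e_{+,v}\qquad(r\to\infty).
\end{equation}

Fix a non-zero vector $f=\bigotimes f_w\in\pi^B$ which is spherical outside $S$, and on which $\sH_w^0$ acts by $\chi_w$ for all $w\nmid p$. At non-split $w$ such a vector exists by the definition of $\Sigma$ and the dichotomy of Tunnell and Saito \cite{Tun,Sai}. At split $w$ take the new vector of $\pi_w\otimes\chi_w^{-1}$. At $v\mid p$ take the ordinary vector if $\pi$ is ordinary, and any non-zero vector otherwise. Let $U^p$ be an open compact subgroup fixing $f$ which is maximal outside $S$.

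We use the following case of \cite[Cor.~2.10]{CV}. \emph{Let $P\mid p$, let $U\subset\widehat B^\times$ be open compact, and let $\tau_1,\dots,\tau_m\in\widehat K^\times$ have $P$-components that are pairwise distinct modulo $K^\times F_P^\times$. For all large $r$, the subset $\{(t\tau_ix_{P,r})_i:t\in\widehat K^\times\}$ of $(B^\times\backslash\widehat B^\times/U)^m$ is a union of fibres of the reduced norm to $(F_+^\times\backslash\widehat F^\times/\nrd U)^m$.}

\begin{prop}\label{prop:CV}
There are $r$, with all $r_v$ as large as we like, and a twist $\chi'$ of $\chi$ by a character of $\Gamma$, such that $\chi'$ has finite order and
\[
\int_\cG\chi'(t)^{-1}(x_rf\otimes e_0)(t)\,dt\neq0.
\]
\end{prop}

\begin{proof}
After a twist we may assume that $\chi$ has finite order. Fix $P\mid p$, and let $v\neq P$ divide $p$. For $1\ne\tau\in\sH_v$, the elements $x_{v,r}^{-1}\tau x_{v,r}$ tend to infinity, and the matrix coefficients of $\pi_v$ vanish at infinity. So for large $r_v$, the translates of $x_{v,r_v}f_v$ by the finite group $(\sH_v)_{\rm tors}$ are linearly independent.

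Fix such $r_v$, and put $\sH^{0,P}=\prod_{w\ne P}\sH_w^0$. After a further twist by a finite order character of $\Gamma$, the projection $f'$ of $\prod_{v\ne P}x_{v,r_v}f$ to the $\chi$-eigenspace of $\sH^{0,P}$ is non-zero. Put $\phi=f'\otimes e_{+,P}\otimes\bigotimes_{v\ne P}e_{0,v}$, scaled to be integral.

Let $\tau_1=1,\dots,\tau_m$ represent the torsion subgroup of $\cG/\sH^{0,P}$. The quotient by this subgroup is a quotient of $\Gamma$. Suppose that the integral vanishes for all large $r_P$ and all twists of $\chi$ by finite order characters of that quotient. Fourier inversion and \eqref{eq:limit} then give
\begin{equation}\label{eq:CV}
\sum_i\chi(\tau_i)^{-1}\phi(t\tau_ix_{P,r})\longrightarrow0\quad\text{as }r\to\infty,\text{ uniformly in }t.
\end{equation}
The $\tau_i$ satisfy the hypothesis of the theorem just quoted. Indeed, suppose that $\tau_P=1$ and $\tau^j\in\gamma\sH^{0,P}$ with $\gamma\in\sH(F)$ and $j\ge1$. Then $\gamma=1$, and so $\tau\in\sH^{0,P}$.

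Let $\eta$ be the quadratic character of $K/F$ composed with $\nrd$. Since $\pi$ has no CM by $K$, the sum $\cV+\eta\cV$ is direct. It has no non-zero vector fixed by the norm one subgroup $\widehat B^1$. So $(1+\eta)\phi$ is not $\widehat B^1$-invariant, and there are $g$ and $g'\in g\widehat B^1$ with $\eta(g)=1$ and $\phi(g)\not\equiv\phi(g')\bmod p^n$ for some $n$.

Choose $U$ fixing $\phi$ modulo $p^n$, and take $r$ large and even. Then $\nrd g\in F_+^\times\nrd(\widehat K^\times x_{P,r})$. By the quoted theorem there are $t,t'$ for which the tuples $(t\tau_ix_{P,r})_i$ and $(t'\tau_ix_{P,r})_i$ have first entries $g$ and $g'$ and agree in all other entries. This contradicts \eqref{eq:CV}.
\end{proof}

\subsection{A uniform annihilation theorem}

Let $\phi\in\cV^{U^p}$ be $\cO$-valued, and put $T_n=T/p^n$. Let $U=U^pU_p$ fix $\phi$ modulo $p^n$. We take $U_p\subset U_1(p^{n_0})$, with $n_0$ so large that $B^\times/F^\times$ meets every conjugate of $U\widehat F^\times/\widehat F^\times$ trivially. Let $g\in\widehat B^\times$, and let $\Omega\subset\sH(\mathbb A_{F,f})$ be an open compact subgroup fixing the coset $gU\widehat F^\times$. Let $L\subset\Kac$ be the fixed field of $\Omega$, and put
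\[
\vartheta=\sum_{t\in\Gal(L/K)}\phi(tg)[t^{-1}]\in(\cO/p^n)[\Gal(L/K)].
\]
Write $\iota$ for inversion in the group ring. Let $S'\supset S$ be a finite set outside which $L$ is unramified.

\begin{thm}\label{thm:ann}
There is a non-zero $C_0\in\cO$, depending only on $T$, $K$ and $U^p$, with the following property. Let $s\in H^1(G_{L,S'},T_n)$ be trivial at all places above $S'$ that do not divide $p$. Then $C_0\vartheta s=C_0\vartheta^\iota s=0$ in each of these cases:
\begin{enumerate}
\item $s$ is also trivial at all places above $p$;
\item $\pi$ is ordinary, $\phi=f\otimes e_+$, $U_p=U_1(p^{n'})$, $g_p=x_r$ and $\Omega=\Omega^p\sH_r$ with all $r_v$ large in terms of $n'$, and $s$ comes from $H^1(L_w,T^+/p^n)$ for all $w\mid p$.
\end{enumerate}
\end{thm}

\begin{proof}
Below, a \emph{constant} is a non-zero element of $\cO$ depending only on $T$, $K$ and $U^p$. Fix $w_0\notin S$ with trivial class in the finite group $F_+^\times\backslash\widehat F^\times/\widehat F^{\times2}\nrd U^p$. Then $a_{w_0}-q_{w_0}-1$ is a constant.

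Let $c\in G_F$ be any complex conjugation and let $\gamma\in G_{L(T_n)}$. Choose a prime $\ell\notin S'\cup\{w_0\}$ of $F$ with $g_\ell\in U_\ell$, whose Frobenius $\Fr$ agrees with $c\gamma$ on the Galois closure over $F$ of the extension of $L(T_n)$ cut out by $s$. Then $\ell$ is inert in $K$ and splits completely in $L/K$. Also $a_\ell\equiv0$ and $q=q_\ell\equiv-1$ modulo $p^n$.

\emph{Step 1: the Shimura curve.} Switch the invariants of $B$ at $\ell$ and at one real place. Let $X/F$ be the resulting Shimura curve, with level $\widehat F^\times U$ away from $\ell$ and the units of the maximal order at $\ell$. Put $M=T_p\mathrm{Pic}^0(X)\otimes\cO$, with the covariant Hecke action. We use the following consequences of the \v Cerednik--Drinfeld uniformisation and of the theory of N\'eron models; see \cite[\S1]{Nek12} and \cite[\S5]{BD}.
\begin{itemize}
\item Over $K_\ell$ the curve has a regular semistable model. The components of its special fibre are rational, and they are indexed Hecke-equivariantly by pairs $(y,i)\in(B^\times\backslash\widehat B^\times/\widehat F^\times U)\times\Z/2$. The $q+1$ neighbours of $(y,i)$ are the $(y',i+1)$ with $y'\in T_\ell y$.
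\item The Atkin--Lehner involution $\mathsf w$ at $\ell$ and $\Fr$ act in the same way on the dual graph, sending $(y,i)$ to $(y,i+1)$. So $\mathsf w\Fr$ acts by $q$ on the toric part $M^t$, and by $1$ on $M/M^t$.
\item There are CM points $x(tg)\in X(L)$, permuted by $\Gal(L/K)$ through multiplication on $t$. The point $x(tg)$ reduces to a smooth point of the component $(tg,0)$.
\item The component group $\Phi$ is the group of combinations of components that have degree zero on each connected component, modulo the image of the Laplacian. A basis of $\Z_p(1)$ gives a Hecke-equivariant surjection $M^t\to\Phi\otimes\cO$. Let $D$ be a divisor of degree zero on each connected component, supported on $K_\ell$-points. On inertia, its Kummer class is represented by a cocycle sending the tame generator to a lift in $M^t$ of the class of $D$ in $\Phi$.
\end{itemize}

For $\varepsilon=\pm1$, the function $\phi_\varepsilon(y,i)=\varepsilon^i\phi(y)$ is harmonic modulo $p^n$, because $q+1-\varepsilon a_\ell\equiv0$. So it defines a map $\phi_\varepsilon:M^t\to\cO/p^n$. Put
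\[
\alpha_\varepsilon=\phi_\varepsilon\circ(1-\mathsf w\Fr):M\to\cO/p^n.
\]
It factors through the largest quotient $Q$ of $M/p^n$ on which $\mathsf w=\varepsilon$ and $T_w=a_w$ for $w\notin S\cup\{\ell\}$, and in case (2) also $U_a=\delta_v(a)$ for all $v\mid p$. Let $\mathsf p=1-\varepsilon\Fr$. Then $\alpha_\varepsilon\mathsf p=2\alpha_\varepsilon$. On the image of $M^t$ in $Q$ we have $\mathsf p=2$ and $\alpha_\varepsilon=2\phi_\varepsilon$.

\emph{Step 2: a map to $T_n$.} Let $\varrho:\cO[G_F]\to\End(T)$ be the representation. Let $x\mapsto\bar x$ be the anti-involution with $\bar\sigma=\det\varrho(\sigma)\,\sigma^{-1}$ for $\sigma\in G_F$. The Eichler--Shimura relation and Chebotarev's theorem give $x+\bar x=\tr\varrho(x)$ on $Q$.

If $\varrho(x)=0$, then on $Q$ we have $xy=-\bar y\bar x=\bar yx$ for all $y$. Hence $\bar z\bar yx=xyz=\bar y\bar zx$, so $bx=0$ on $Q$ for every additive commutator $b$. Fix a commutator $b$ with $C_1=2\det\varrho(b)\ne0$. Since $2\bar bb=C_1$ on $Q$, we get $C_1x=0$ on $Q$.

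Choose a constant $C_2$ with $C_2\End(T)\subset\operatorname{im}\varrho$. For $\xi\in\End(T)$, the operator $[\xi]=C_1x$ on $Q$, where $\varrho(x)=C_2\xi$, is now well defined. The map $\xi\mapsto[\xi]$ is a map of $\cO[G_F]$-bimodules and depends only on $\xi$ modulo $p^n$. For $e\in T$, define a $G_F$-map $A_\varepsilon:Q\to T_n$ by
\[
e^*(A_\varepsilon m)=\alpha_\varepsilon([e\otimes e^*]m)\qquad(e^*\in T^*).
\]
Modulo $p^n$, $\varrho(\mathsf p)$ is the rank one endomorphism $\mathsf p_0=1-\varepsilon\varrho(c)$, and $\mathsf p_0\xi\mathsf p_0=\tr(\mathsf p_0\xi)\mathsf p_0$. So for $m\in M^t$,
\[
4\alpha_\varepsilon([\xi]m)=\alpha_\varepsilon(\mathsf p[\xi]\mathsf pm)=\tr(\mathsf p_0\xi)\,\alpha_\varepsilon([1]\mathsf pm)=4C_1C_2\tr(\mathsf p_0\xi)\,\phi_\varepsilon(m).
\]
Thus $4A_\varepsilon(m)=4C_1C_2\phi_\varepsilon(m)(1-\varepsilon c)e$. Put $A=4(A_++A_-):M\to T_n$. It is equivariant for $G_F$ and for the Hecke operators above, and
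\begin{equation}\label{eq:A}
A(m)=8C_1C_2\,\phi_+(m)\,e\qquad\text{if }m\in M^t\text{ and }\phi_+(m)=\phi_-(m).
\end{equation}

The divisor $D=(T_{w_0}-q_{w_0}-1)x(g)$ has degree zero on each geometric component of $X$. Let $\kappa\in H^1(L,T_n)$ be the image under $A$ of its Kummer class. It is unramified outside $S\cup\{\ell\}$, by good reduction. All conjugates of $D$ reduce to components with $i=0$. So by \eqref{eq:A}, the value of $t\kappa$ on the tame generator at our place above $\ell$ is $C_3\phi(tg)e$, for all $t\in\Gal(L/K)$ and a constant $C_3$.

\emph{Step 3: the places above $p$ in case (2).} The map $A$ factors through the projection to the ordinary part $M^\circ$ of $M$. Fix $v\mid p$. The ordinary filtrations of the weight two forms occurring in $M^\circ$ give an exact sequence $0\to M^+\to M^\circ\to M^-\to0$ of free $\cO$-modules. The group $G_{F_v}$ acts on $M^-$ through the character $a\mapsto U_a$, which has finite order on inertia. It acts on $M^+$ through the cyclotomic character divided by this one. Rationally, Kummer classes lie in the image of the Bloch--Kato exponential \cite[\S3]{BK}, and $M^-$ has zero tangent space. So their images in $H^1(L_w,M^-)$ are torsion.

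Now let $r_v$ grow, with the other data fixed, and write $L_r$ and $D_r$ for the resulting fields and divisors. By \eqref{eq:matrix}, the Kummer classes of the $D_r$ in $H^1(L_r,M^\circ)$, multiplied by $U_{\varpi_v}^{-r_v}$, are norm-compatible. The tower is eventually totally ramified above $v$, and inertia has finite image on $M^-$. So the image of $G_{L_{r,w}}$ in $\mathrm{Aut}(M^-)$ stabilises. From then on, restriction identifies the finite groups $H^1(L_{r,w},M^-)_{\rm tors}$, and corestriction is multiplication by the degree. A norm-compatible family in these groups is therefore zero.

Hence the Kummer class of $D$ in $H^1(L_w,M^\circ)$ comes from $M^+$. Fix an element of $G_{F_v}$ on which the characters of $T^+$ and $T^-$ differ. By equivariance, the difference kills the composite $M^+\to T_n\to T^-/p^n$. So, after multiplying $A$ by a constant, $\kappa$ comes from $H^1(L_w,T^+/p^n)$ for all $w\mid p$.

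\emph{Step 4: global reciprocity.} In both cases the local pairings of $\kappa$ and $s$ vanish away from $\ell$. The sum of the pairings above $\ell$ must then vanish too:
\[
C_4\sum_t\phi(tg)\,\langle e,(ts)(\Fr^2)\rangle=0
\]
for a constant $C_4$ and all $e\in T$. So $s'=C_4\vartheta^\iota s$, viewed as a homomorphism on $G_{L(T_n)}$, vanishes at $(c\gamma)^2$. In other words $s'(c\gamma c)=-s'(\gamma)$, and this holds for all $c$ and $\gamma$.

Thus $s'$ is invariant under conjugation by $N$, and its values are fixed by $N\cap G_{\Kac}$. By Lemma \ref{lem:image}(3) a constant kills these values. The kernel of restriction to $L(T_n)$ is killed by $\beta$, since $h_0$ is central in $\Gal(L(T_n)/L)$. This proves $C_0\vartheta^\iota s=0$. Applying it to $s^c$ gives $C_0\vartheta s=0$.
\end{proof}

\subsection{The bottom class}

\begin{thm}\label{thm:bottom}
If $(\pi,\chi)$ is definite, then $\rho_0=0$, and there is an anticyclotomic Euler system whose bottom class is non-zero on the branch $\Lambda$.
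\end{thm}

\begin{proof}
Take $r$ and $\chi'$ from Proposition \ref{prop:CV}. Let $\phi$ be an integral multiple of $x_rf\otimes e_0$, and let $g=1$. The function $\phi$ is fixed by a small open compact subgroup of $K_p^\times$. Let $U_p$ be the product of this subgroup with a principal congruence subgroup depending on $n$. We can then use the same $\Omega\subset\ker\chi'$ and the same $L$ for all $n$, and $\chi'(\vartheta)\ne0$.

By Theorem \ref{thm:ann}(1) for all $n$, the group $H^1(G_{K,S},V_{\chi'})$ has no non-zero class that is trivial at all places above $S$. By \eqref{eq:pure} this says that $H^1_c(G_{K,S},V_{\chi'})=0$. Semicontinuity for the perfect complex $\RG_c(G_{K,S},T_\chi\otimes\Lambda)$ gives $\rho_0=0$. Lemma \ref{lem:cond} now provides $\cF$ with $\rho(\cF)=1$, and Theorem \ref{thm:Pf} applies.
\end{proof}

\section{Theta elements and the reciprocity law}

In the rest of the paper $\pi$ is ordinary at $p$ and $(\pi,\chi)$ is definite. In this section $\fm$ is any squarefree ideal prime to $S$.

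\subsection{Theta elements}

Scale $f$ so that $\phi=f\otimes e_+$ is $\cO$-valued, and put $\phi_r=\mu(\varpi^r)^{-1}x_rf\otimes e_0$. For large $r$, \eqref{eq:matrix} shows that $\phi_r$ is fixed by $\sH_r$ and is the trace of $\phi_{r'}$ over $\sH_r/\sH_{r'}$ for $r'\ge r$. By \eqref{eq:limit},
\begin{equation}\label{eq:cong}
\phi_r\equiv\delta(\varpi^r)^{-1}x_r\phi\pmod{p^n}\qquad\text{for $r$ large in terms of $n$.}
\end{equation}
Let $\Omega^p\subset\sH(\mathbb A_{F,f}^p)$ be open compact. Let $\mathbf g$ be an $\Omega^p$-invariant $\cO$-linear combination of prime-to-$p$ cosets $gU^p\widehat F^\times$. We obtain
\[
\tilde\theta(\mathbf g)=\varprojlim_r\sum_{t\in\cG/\Omega^p\sH_r}\phi_r(t\mathbf g)[t^{-1}]\in\tilde R=\cO[[\cG/\Omega^p]].
\]
It satisfies $\tilde\theta(t\mathbf g)=[t]\tilde\theta(\mathbf g)$. Projection to a larger $\Omega^p$ replaces $\mathbf g$ by its trace, because $\Omega^p$ embeds in $\cG$.

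For $\fl\notin S$, let $o$ be the base vertex of the tree at $\fl$, and let $o'=x_{\fl,1}o$. The group $\sH^0_\fl/\sH_{\fl,1}$ permutes simply transitively the neighbours of $o$ that it does not fix, and $o'$ is one of them. If $\fl$ is inert, these are all the neighbours. If $\fl$ splits, the two others are $\varpi_\lambda^{\pm1}o$. Put
\[
\mathbf g_\fl=o'\quad(\fl\text{ inert}),\qquad\mathbf g_\fl=q_\fl^{-1}(o-\varpi_\lambda^{-1}o')\quad(\fl\text{ split}),\qquad\mathbf g_\fm=\prod_{\fl\mid\fm}\mathbf g_\fl.
\]
Take $\Omega^p$ to be $\sH_{\fl,1}$ at $\fl\mid\fm$ and maximal compact at the other primes outside $S$. At $S$ take a fixed subgroup of $\ker\chi$ that fixes the base coset. Define $\theta_\fm\in R_\fm$ to be the image of $\beta C_0\tilde\theta(\mathbf g_\fm)$ under the surjection $[t]\mapsto\chi(t)[t]$.

The image of $\theta_{\fm\fl}$ in $R_\fm$ is $a_\fl\theta_\fm$ if $\fl$ is inert. If $\fl$ splits, it is
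\begin{equation}\label{eq:thetanorm}
q_\fl^{-1}\bigl(q_\fl-1-\sigma_\lambda^{-1}(a_\fl-\sigma_\lambda-\sigma_\lambda^{-1})\bigr)\theta_\fm=P_\lambda\theta_\fm.
\end{equation}
If $\nu$ is a character of $\Gamma$ and $\chi\nu$ has finite order, then $\nu(\theta_1)$ is a non-zero multiple of the $\chi\nu$-period of $\phi_r$ for large $r$. By Proposition \ref{prop:CV}, the image of $\theta_1$ in $\Lambda$ is non-zero.

\subsection{The reciprocity law}

For a quotient $R$ of $\tilde R$, let $\bT_R=T\otimes R$ with the inverse tautological action. For $R=R_\fm$ this is $\bT_\fm$. With $w$ running over the places above $S$ and $\fm$, put
\[
\mathcal X(R)=\operatorname{coker}\Bigl(\bigoplus_{w\nmid p}H^1(K_w,\bT_R)\oplus\bigoplus_{w\mid p}H^1(K_w,\bT_R^+)\longrightarrow H^2_c(G_{K,S\fm},\bT_R)\Bigr).
\]

\begin{prop}\label{prop:kill}
The element $\theta_\fm$ kills $\mathcal X(R)$ for every quotient $R$ of $R_\fm$. The family that is ordinary at all $v\mid p$ has $\rho(\mathrm{ord})=0$.
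\end{prop}

\begin{proof}
By Poitou--Tate duality and Shapiro's lemma, $\mathcal X(\tilde R)$ is dual to the direct limit of the groups of classes in Theorem \ref{thm:ann}(2). Apply that theorem to each coset in $\mathbf g_\fm$, and use \eqref{eq:cong}. It follows that $C_0\tilde\theta(\mathbf g_\fm)$ kills $\mathcal X(\tilde R)$.

If $R=\tilde R/I$, the cokernel of $\mathcal X(\tilde R)\to\mathcal X(R)$ is a subquotient of $H^3_c(T\otimes I)=(T\otimes I)(-1)_{G_K}$. The element $h_0$ shows that $\beta$ kills this group. This proves the first assertion.

In particular $\mathcal X(\Lambda)$ is torsion. Over $\Frac\Lambda$ it equals $H^2$ of the ordinary Selmer complex, which is dual to $H^1$.
\end{proof}

\begin{thm}\label{thm:ERL}
The assertions of Theorem \ref{B} hold.
\end{thm}

\begin{proof}
\emph{Existence.} Consider the exact sequence
\[
H^1(G_{K,S\fm},\bT_\fm)\to\bigoplus_wH^1(K_w,\bT_\fm)\to H^2_c(G_{K,S\fm},\bT_\fm).
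\]
By Proposition \ref{prop:kill}, $\theta_\fm y$ maps to zero in $\mathcal X(R_\fm)$. So there is a global class which differs from $\theta_\fm y$ by ordinary classes above $p$.

\emph{Uniqueness.} The difference of two solutions is ordinary above $p$. Each branch of $R_\fm$ plays the role of $\Lambda$ for a twist of $\chi$, which is again definite. By Proposition \ref{prop:kill} for these twists, the difference is torsion. By Lemma \ref{lem:refl} it is zero.

\emph{Norm relations.} These follow from uniqueness and from the relations satisfied by the $\theta_\fm$, namely \eqref{eq:thetanorm} and its inert analogue.

\emph{Local conditions.} Let $y$ be supported at $\fP$, and put $z=\bz_\fm(y)$. It is ordinary at every other prime above $p$, including $\bar\fP$. Global reciprocity for $z\cup z^c$ gives $2\langle z_\fP,z_{\bar\fP}^c\rangle=0$.

Over the fraction field of a branch, $H^1(K_\fP,\bT_\fm^-)$ and $H^1(K_{\bar\fP},\bT_\fm^+)$ are lines in perfect duality. So on each branch, either $z_{\bar\fP}$ is torsion, or $\mathrm{loc}_p^-z$ is torsion. In the latter case $z$ vanishes on that branch, as in the proof of uniqueness. Hence $z_{\bar\fP}$ is torsion.

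We claim that $H^1(K_{\bar\fP},\bT_\fm)$ is torsion-free. Let $\alpha\in K^\times$ generate a power of $\bar\fP$. As $F\neq\Q$, there is a second prime of $F$ above $p$, and $\alpha/\bar\alpha$ is a unit of infinite order there. So the decomposition group of $\bar\fP$ in $\Gamma$ has rank two. Choose $\gamma_1,\gamma_2\in G_{K_{\bar\fP}}$ whose images are independent elements of $\Gamma\subset\Lambda_0^\times$. The determinants over $\Lambda_0$ of $\gamma_1-1$ and $\gamma_2-1$ on $\bT_\fm$ are coprime. So $H^0(K_{\bar\fP},\bT_\fm/a)=0$ for every irreducible $a\in\Lambda_0$. This proves the claim, and therefore $z_{\bar\fP}=0$.

Finally, $Y$ spans $\bigoplus\mathcal H_v$. So we can choose $y$ supported at $\fP$ with $y^-$ non-torsion over $\Lambda$. Since $\theta_1$ is non-zero in $\Lambda$, the class $\bz_1(y)$ is then non-torsion.
\end{proof}

\section{Arithmetic applications}

\subsection{On the Bloch--Kato conjecture}

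Let $\chi$ be algebraic. If $p$ splits completely in $K$, the real places $\sigma$ of $F$ correspond to the primes $v\mid p$. The Greenberg conditions $\cF_\chi$ defining $H^1_f(K,V_\chi)$ are then ordinary if $2|l_\sigma|<k_\sigma$. Otherwise they are relaxed--strict, and relaxed at the prime where $V_\chi$ has two-dimensional tangent space.

\begin{thm}\label{thm:BK}
The assertions of Theorem \ref{C} hold.
\end{thm}

\begin{proof}
By \cite{Tun,Sai}, the root number is $(-1)^j$, where $j$ is the number of places $v$ with $\mathrm{Hom}_{K_v^\times}(\pi_v,\chi_v)=0$. These are the places of $\Sigma$ and the $d-r(\chi)$ real places with $2|l_\sigma|<k_\sigma$. So $j\equiv r(\chi)\pmod2$.

Recall that $\dim L_1/(L_1\cap L_2)$ is even exactly when the Lagrangians $L_1,L_2$ of a split quadratic space lie in the same family. Apply this to the image of global cohomology, which is Lagrangian. It follows that the Selmer groups defined by two Lagrangian local conditions $L_1,L_2$ satisfy
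\begin{equation}\label{eq:parity}
\dim\mathrm{Sel}_{L_1}-\dim\mathrm{Sel}_{L_2}\equiv\dim L_1/(L_1\cap L_2)\pmod2.
\end{equation}

(1) The local cohomology of $V_\chi$ vanishes away from $p$. Above $p$, each $\pi_v$ is a unitary principal series. So crystalline Frobenius has no eigenvalue $1$ on $D_{\rm cris}$ of $V_\chi$, of $V_\chi^\pm$, or of their Tate duals. In particular the fibre at $\chi$ of the ordinary complex $C_1$ has $H^1=\mathrm{Sel}_{\rm ord}(K,V_\chi)$.

Over the local ring of $\Lambda[1/p]$ at $\chi$, the minimal model of this complex is an alternating matrix of size $\dim\mathrm{Sel}_{\rm ord}(K,V_\chi)$. It is generically invertible by Proposition \ref{prop:kill}. So its size is even.

The subspaces $L_f=\bigoplus_{v\mid p}H^1_f(K_v,V_\chi)$ and $L_{\rm ord}=\bigoplus_{v\mid p}H^1(K_v,V_\chi^+)$ are Lagrangian. By \cite[\S3]{BK}, the exponential identifies $L_f/(L_f\cap L_{\rm ord})$ with the sum of the tangent spaces of the $V_\chi^-$. Give the cyclotomic character Hodge--Tate weight $1$. At the two embeddings above $\sigma$, the weights of $V_\chi^-$ are then $1-k_\sigma/2\pm l_\sigma$. So the sum of the tangent spaces has dimension $r(\chi)$, and (1) follows from \eqref{eq:parity}.

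(2) Apply Proposition \ref{prop:kill} to the augmentation $R_1\to\cO$. The space $\mathcal X(\cO)\otimes E$ is dual to $\mathrm{Sel}_{\rm ord}(K,V_\chi^c)\simeq\mathrm{Sel}_{\rm ord}(K,V_\chi)$. So this Selmer group vanishes if $\theta(\chi)\ne0$. Then $\mathrm{loc}_p^-$ is injective on $H^1(G_{K,S},V_\chi)$, and hence $\dim H^1_f(K,V_\chi)\le r(\chi)=1$. Equality follows from (1).

Since $Y$ spans $\bigoplus_{v\mid p}H^1(K_v,V_\chi)$, some $y$ specialises to the localisation of a generator $s$ of $H^1_f(K,V_\chi)$. By the reciprocity law and the injectivity of $\mathrm{loc}_p^-$, the norm of $\bz_1(y)$ is $\theta(\chi)s$.

(3) At a split prime of degree one, the relaxed--strict and ordinary Lagrangians of $\mathcal H_v$ meet in codimension one. By \eqref{eq:parity} over $\Frac\Lambda$ and Proposition \ref{prop:kill}, we get $\rho(\cF_\chi)\equiv r(\chi)\pmod2$. Now apply Theorem \ref{thm:exist}.
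\end{proof}

\end{document}
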